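\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}
\centerline{\large Utility maximization in a jump market model: a direct proof}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Morlais' theorem on exponential utility maximization under non convex constraints in a market with jumps: the associated quadratic BSDE has a unique bounded solution, which yields the value function and an optimal strategy. The proof uses no result on BSDEs, no approximation of the generator and no BMO estimate. The equation is read off the value process, and its only possible error term is removed by Jensen's inequality. The same argument covers all closed constraint sets and L\'evy measures of infinite mass.

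\noindent\textbf{MSC classification (2020):} 91G10, 60H10, 93E20.
\end{abstract}

\section{Introduction and motivation}

This paper concerns an investor with exponential utility and a bounded liability, who trades a stock driven by a Brownian motion and a Poisson random measure. The amount invested must stay in a set $\C$, which need not be convex. Extending the Brownian result of \cite{HIM}, Morlais \cite{Mor} proved that, for compact $\C$, the value function and an optimal strategy are given by the unique bounded solution of a quadratic BSDE with jumps. For closed $\C$, she obtained existence and the value formula, and left uniqueness open.

The proof in \cite{Mor} combines truncation of the generator, comparison, BMO estimates and the monotone stability method of \cite{Kob}. The extension \cite{Mor2} to infinite L\'evy measures and the recent work \cite{ADK} also rely on monotone stability. The simplest proof that we know is that of Lim and Quenez \cite{LQ}, written for a model with default. When $\C$ is compact, the exponential of the unknown solves a Lipschitz BSDE. They apply the existence theorem of \cite{TL} and the comparison theorem of \cite{Roy} to that equation, and then change variables. Once these two theorems are granted, the argument is brief. It does not extend to unbounded $\C$, where they turn to dynamic programming and identify the value as a maximal solution and as a limit of solutions of Lipschitz equations.

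Our proof needs neither of these two theorems, and it treats both cases at once with textbook martingale theory. No equation has to be solved. Let $Y$ be the certainty equivalent of the problem. By dynamic programming, $Y$ satisfies the BSDE up to a nondecreasing process $A$. If $A$ were not zero, one could increase the liability by an arbitrarily large amount on the event $\{A_T>0\}$ without changing the value. Jensen's inequality under the risk-neutral measure forbids this. Uniqueness and optimality follow from the same factorization that produces $A$, together with Doob's $L^2$ inequality.

Several ingredients are known. The construction of the value process is classical \cite{EK} and appears in \cite{LQ}, and the verification scheme is that of \cite{HIM}. The closest precedent for our existence proof is \cite[Sections 2 and 3.1]{DHB}. There, for convex generators in a Brownian filtration, the error term is shown to be monotone by the truncation we use in Step 2, and to vanish when the value is strictly monotone in the terminal condition. Strict monotonicity is deduced there from the existence of an optimizer, obtained by weak compactness. Likewise, \cite{Nutz} derives the Bellman equation for power utility assuming that an optimizer exists. Our Jensen inequality is the easy half of the entropy duality \cite{six}, and halving an exponent before applying Doob's inequality is a familiar device for exponential martingales. What we add is that these two inequalities suffice: the first replaces the existence of an optimizer, and the second replaces the BMO theory. As a by-product, we obtain uniqueness and an optimal strategy for non compact $\C$, which we have not found in the literature on this model.

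Section 2 sets out the model and the standard facts that we use. Section 3 solves the BSDE, and Section 4 deduces the main theorem. Section 5 compares our admissible strategies with those of \cite{Mor} when $\C$ is unbounded.

\section{The model and preliminaries}

Fix a horizon $T$, a one dimensional Brownian motion $W$, and an independent Poisson random measure $N$ on $[0,T]\times\R^*$ with compensator $ds\,n(dx)$, where $n$ is a L\'evy measure. The compensated measure is $\tilde N$, and stochastic integrals are written $Z\cdot W$ and $U\cdot\tilde N$. The completed filtration $(\F_t)$ generated by $W$ and $N$ is right continuous, and $\F_0$ is trivial. The letter $C$ denotes a finite constant that may change from line to line.

\subsection{Description of the model}

The interest rate is zero and the stock price follows
\[
dS_s=S_{s-}\Big(b_s\,ds+\sigma_s\,dW_s+\int\beta_s(x)\,\tilde N(ds,dx)\Big).
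\]
The coefficients are bounded and predictable, with $\beta>-1$ and $\sigma\neq0$. We assume that $\theta=b/\sigma$ and $\int\beta_s^2\,dn$ are bounded. The second condition is automatic when $n$ is finite, as it is in \cite{Mor}. The risk-neutral measure $\Prob^\theta$ has density process $\ell=\mathcal{E}(-\theta\cdot W)$. Under it, $W^\theta=W+\int_0^\cdot\theta_s\,ds$ is a Brownian motion and $N$ keeps its compensator.

The constraint set $\C\subset\R$ is nonempty and closed, and we fix a point $p_0\in\C$. The liability $B$ is bounded and $\F_T$-measurable. The utility function is $U_\alpha(x)=-e^{-\alpha x}$, with $\alpha>0$. Put
\[
g_\alpha(y)=\frac{e^{\alpha y}-1-\alpha y}{\alpha}\ge0,\qquad |u|_\alpha=\int g_\alpha(u(x))\,n(dx).
\]
On bounded sets, $g_\alpha(y)$ is comparable to $y^2$. Moreover, for each $k$,
\begin{equation}\label{eq:g}
g_\alpha(y+v)\le C_k\big(g_\alpha(y)+v^2\big)\qquad(y\in\R,\ |v|\le k).
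\end{equation}
This follows from the preceding remark if $|y|\le1$, and from the boundedness of $g_\alpha(y+v)/g_\alpha(y)$ if $|y|>1$.

We call a pair $(z,u)$ of predictable integrands \emph{regular} if $\int_0^T(z_s^2+|u_s|_\alpha)\,ds<\infty$ a.s. Since $y^2\wedge|y|\le Cg_\alpha(y)$, the local martingales $z\cdot W$ and $u\cdot\tilde N$ are then well defined.

\begin{definition}\label{def}
A \emph{strategy} is a predictable process $\pi$ such that $(-\pi\sigma,-\pi\beta)$ is regular. Its gain is
\[
X^\pi=\int_0^\cdot\pi_s\frac{dS_s}{S_{s-}}=\int_0^\cdot\pi_sb_s\,ds+(\pi\sigma)\cdot W+(\pi\beta)\cdot\tilde N .
\]
The admissible set $\A_t$ consists of the strategies that vanish on $[0,t]$, take values in $\C$ on $(t,T]$, and for which the family $(e^{-\alpha X^\pi_\tau})$, indexed by all stopping times $\tau\le T$, is uniformly integrable.
\end{definition}

We write $\Bd$ for the set of bounded predictable $\C$-valued processes. They are strategies, and Lemma \ref{lem:est} will show that $\pi\one_{(t,T]}\in\A_t$ for $\pi\in\Bd$. Their gains also lie in the space $\mathcal H^2$ of semimartingales, as required in \cite{Mor}. Hence, for compact $\C$, the set $\A_t$ is exactly the admissible set of \cite{Mor}.

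\subsection{Preliminaries}

Apart from the inequalities of Doob and Jensen, we use the following standard facts (see \cite[Chapters I--III]{JS}, and \cite{DM,EK} for (P4)).

\begin{itemize}
\item[(P1)] By canonical decomposition and martingale representation, a bounded semimartingale $Y$ can be written uniquely as
\[
Y=Y_0+\Gamma+M,\qquad M=Z\cdot W+U\cdot\tilde N,
\]
where $\Gamma$ is predictable, of finite variation and null at $0$. The local martingale $M$ has bounded jumps, and
\[
\langle M\rangle_T=\int_0^T\big(Z_s^2+|U_s|^2_{L^2(n)}\big)\,ds<\infty\quad\text{a.s.}
\]
Since $U_s(x)=\Delta M_s$ at the atoms $(s,x)$ of $N$, we may and do choose $U$ bounded, with $U_s\in L^2(n)$ for all $(s,\omega)$. By \eqref{eq:g}, adding $\pm(Z,U)$ to a regular pair gives a regular pair.

\item[(P2)] If $(z,u)$ is regular, then by It\^o's formula
\[
L(z,u)=\exp\Big(\alpha z\cdot W+\alpha u\cdot\tilde N-\alpha\int_0^\cdot\big(\tfrac\alpha2z_s^2+|u_s|_\alpha\big)\,ds\Big)
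\]
is a positive local martingale, and therefore a supermartingale.

\item[(P3)] Let $L$ be as in (P2), and let $D$ be predictable, of finite variation and null at $0$. Then $d(Le^D)=e^D\,dL+L_-\,d(e^D)$. By the Doob--Meyer theorem, $Le^D$ is thus a local submartingale on $[t,T]$ if and only if $D$ is nondecreasing on $[t,T]$.

\item[(P4)] A downward directed family of random variables contains a sequence that decreases to its essential infimum. If $\xi$ is a submartingale, its right limits $\xi_{t+}$ along the rationals (with $\xi_{T+}=\xi_T$) form an adapted c\`adl\`ag process, and $\xi_t\le\xi_{t+}$ a.s.
\end{itemize}

A \emph{solution} of the BSDE with generator $f$ and terminal condition $B$ is a triple $(Y,Z,U)$ such that $Y$ is bounded, adapted and c\`adl\`ag, $Z$ and $U$ are predictable with $\E\int_0^T(Z_s^2+|U_s|^2_{L^2(n)})\,ds<\infty$, $\int_0^T|f(s,Z_s,U_s)|\,ds<\infty$ a.s., and
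\begin{equation}\label{eq:bsde}
Y_t=B+\int_t^Tf(s,Z_s,U_s)\,ds-\int_t^TZ_s\,dW_s-\int_t^T\!\!\int U_s(x)\,\tilde N(ds,dx).
\end{equation}
This is the class $\mathcal S^\infty\times L^2(W)\times L^2(\tilde N)$ of \cite{Mor}.

\section{The quadratic BSDE with jumps}

\subsection{The generator}

For $p,z\in\R$ and $u\in(L^2\cap L^\infty)(n)$, set
\begin{align}
h_s(p,z,u)&=\frac\alpha2|z-p\sigma_s|^2+|u-p\beta_s|_\alpha-pb_s\label{eq:h1}\\
&=\frac\alpha2\Big|p\sigma_s-\Big(z+\frac{\theta_s}\alpha\Big)\Big|^2+|u-p\beta_s|_\alpha-\theta_sz-\frac{\theta_s^2}{2\alpha}.\label{eq:h2}
\end{align}
The generator of \cite{Mor} is
\begin{equation}\label{eq:f}
f(s,z,u)=\inf_{p\in\C}h_s(p,z,u)\ \ge\ -\theta_sz-\frac{\theta_s^2}{2\alpha}.
\end{equation}
When $(Z,U)$ is given by (P1), we abbreviate $h_s(p)=h_s(p,Z_s,U_s)$ and $f_s=f(s,Z_s,U_s)$.

\begin{lemma}\label{lem:min}
The process $(f_s)$ is predictable and a.s.\ integrable on $[0,T]$. There is a predictable $\C$-valued process $\pi^*$ with $h_s(\pi^*_s)=f_s$, and every such process is a strategy.
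\end{lemma}

\begin{proof}
The function $h_s$ is continuous in $p$, and it tends to $+\infty$ as $|p|\to\infty$ because $\sigma_s\ne0$. Let $\pi^*_s$ be its smallest minimizer on $\C$. An infimum of $h_s$ over a fixed closed set can be taken over a countable dense subset, so it is predictable. Hence $(f_s)$ is predictable, and so is each set $\{\pi^*\le a\}=\{\inf_{p\in\C,\,p\le a}h(p)=f\}$.

For any minimizer, the inequality $h_s(\pi_s^*)\le h_s(p_0)$ and \eqref{eq:h2} give
\begin{equation}\label{eq:star}
|Z_s-\pi_s^*\sigma_s|^2+|U_s-\pi_s^*\beta_s|_\alpha+|f_s|\le C\big(1+Z_s^2+|U_s|^2_{L^2(n)}\big).
\end{equation}
The right-hand side is a.s.\ integrable. Subtracting $(Z,U)$ from the regular pair $(Z-\pi^*\sigma,U-\pi^*\beta)$ shows that $\pi^*$ is a strategy.
\end{proof}

\subsection{Theoretical results}

\begin{theorem}[Uniqueness]\label{th:uniq}
The BSDE \eqref{eq:bsde} with generator \eqref{eq:f} has at most one solution.
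\end{theorem}

\begin{theorem}[Existence]\label{th:exist}
The BSDE \eqref{eq:bsde} with generator \eqref{eq:f} has a solution.
\end{theorem}

\subsection{A priori estimates}

Let $Y$ be any bounded semimartingale, decomposed as in (P1), and let $\pi$ be a strategy. Define
\[
A=\Gamma+\int_0^\cdot f_s\,ds,\qquad G^\pi=\int_0^\cdot\big(h_s(\pi_s)-f_s\big)\,ds,\qquad L^\pi=L(Z-\pi\sigma,\,U-\pi\beta).
\]
Then
\begin{equation}\label{eq:key}
R^\pi:=e^{\alpha(Y-X^\pi)}=e^{\alpha Y_0}\,L^\pi\,e^{\alpha(A+G^\pi)},
\end{equation}
as one sees by taking logarithms and using \eqref{eq:h1}. The process $G^\pi$ is nondecreasing wherever $\pi$ is $\C$-valued, and it vanishes for $\pi=\pi^*$. The process $A$ does not depend on $\pi$ and is the error term of the equation: \eqref{eq:bsde} says exactly that $Y_T=B$ and $A=0$. For $Y=0$, identity \eqref{eq:key} reads
\begin{equation}\label{eq:key0}
e^{-\alpha X^\pi}=L(-\pi\sigma,-\pi\beta)\,\exp\Big(\alpha\int_0^\cdot h_s(\pi_s,0,0)\,ds\Big).
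\end{equation}

\begin{lemma}\label{lem:est}
Let $\pi$ be a strategy and put $c=|\theta|_\infty^2/2$.
\begin{itemize}
\item[(i)] $\E\big[\sup_{s\le T}e^{-\alpha X^\pi_s}\big]\le4e^{2cT}\sup_\tau\E\big[e^{-\alpha X^\pi_\tau}\big]$, where $\tau$ ranges over stopping times.
\item[(ii)] If $\pi$ is bounded, then $\E[e^{-\alpha(X^\pi_\tau-X^\pi_t)}\mid\F_t]\le C_\pi$ for all $t$ and all stopping times $\tau\in[t,T]$. In particular, $\sup_se^{-\alpha X^\pi_s}$ is integrable.
\item[(iii)] If $\pi$ is bounded and $\eta$ is bounded and $\F_T$-measurable, then
\[
\E\big[e^{\eta-\alpha(X^\pi_T-X^\pi_t)}\mid\F_t\big]\ge\exp\big(\E^\theta[\eta\mid\F_t]-cT\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By convexity of $g_\alpha$, the process $\pi/2$ is a strategy, and $\alpha h_s(\pi_s/2,0,0)\ge-c$ by \eqref{eq:h2}. So \eqref{eq:key0} and (P3) show that $e^{cs-\alpha X^\pi_s/2}$ is a positive local submartingale. Apply Doob's $L^2$ inequality up to each time of a localizing sequence, and conclude by monotone convergence.

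(ii) In \eqref{eq:key0}, the integrand $h_s(\pi_s,0,0)$ is bounded and the first factor is a supermartingale. The last assertion follows from (i).

(iii) By Bayes' rule, the left-hand side equals $\E^\theta[e^{\eta-\alpha(X^\pi_T-X^\pi_t)}\ell_t/\ell_T\mid\F_t]$. Under $\Prob^\theta$, the gain $X^\pi=(\pi\sigma)\cdot W^\theta+(\pi\beta)\cdot\tilde N$ is a square integrable martingale, and $\log\ell=-\theta\cdot W^\theta+\frac12\int_0^\cdot\theta_s^2\,ds$. Jensen's inequality gives the result.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem:ver}
Let $(Y,Z,U)$ be a solution and let $t\in[0,T]$. Then
\[
e^{\alpha Y_t}\le\E\big[e^{\alpha(B-X^\pi_T)}\mid\F_t\big]\qquad\text{for all }\pi\in\A_t.
\]
If $\pi^*$ is as in Lemma \ref{lem:min}, then $\pi^*\one_{(t,T]}$ belongs to $\A_t$ and achieves equality.
\end{lemma}

\begin{proof}
Here $A=0$. For $\pi\in\A_t$, \eqref{eq:key} and (P3) show that $R^\pi$ is a local submartingale on $[t,T]$. It is of class (D), because $Y$ is bounded and $\pi$ is admissible. Hence it is a submartingale, which gives the inequality.

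For $\pi=\pi^*\one_{(t,T]}$, the process $R^\pi$ equals $e^{\alpha Y}$ on $[0,t]$ and is a positive local martingale on $[t,T]$. Therefore $\E[R^\pi_\tau]\le e^{\alpha|Y|_\infty}$, and so $\E[e^{-\alpha X^\pi_\tau}]\le e^{2\alpha|Y|_\infty}$, for all stopping times $\tau$. By Lemma \ref{lem:est}(i), $\sup_se^{-\alpha X^\pi_s}$ is integrable. Thus $\pi\in\A_t$, and $R^\pi$ is a martingale on $[t,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniq}]
By Lemma \ref{lem:ver}, every solution satisfies
\begin{equation}\label{eq:repr}
e^{\alpha Y_t}=\essinf_{\pi\in\A_t}\E\big[e^{\alpha(B-X^\pi_T)}\mid\F_t\big].
\end{equation}
This determines the c\`adl\`ag process $Y$, and then $(Z,U)$ by (P1).
\end{proof}

\subsection{Existence}

We prove Theorem \ref{th:exist} by applying \eqref{eq:key} to the value process of the problem with bounded strategies.

\subsubsection*{Step 1: The value process}

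Set
\[
J^\pi_t=\E\big[e^{\alpha B-\alpha(X^\pi_T-X^\pi_t)}\mid\F_t\big],\qquad J_t=\essinf_{\pi\in\Bd}J^\pi_t .
\]
By Lemma \ref{lem:est}(iii), and by Lemma \ref{lem:est}(ii) applied to $\pi\equiv p_0$, the process $J$ lies between two positive constants.

The family $(J_t^\rho)_{\rho\in\Bd}$ is downward directed: after time $t$, follow $\rho$ on $\{J^\rho_t\le J^{\rho'}_t\}$ and $\rho'$ elsewhere. By (P4), $J_t^{\rho_k}\downarrow J_t$ for some sequence $(\rho_k)$ in $\Bd$. Let $\pi\in\Bd$ and $s\le t$. Following $\pi$ up to time $t$ and $\rho_k$ afterwards gives
\[
e^{-\alpha X^\pi_s}J_s\le\E\big[e^{-\alpha X^\pi_t}J^{\rho_k}_t\mid\F_s\big].
\]
By dominated convergence, $e^{-\alpha X^\pi}J$ is a submartingale for every $\pi\in\Bd$.

Applying (P4) to $e^{-\alpha X^{p_0}}J$, we obtain a c\`adl\`ag process $(J_{t+})$ with $J_t\le J_{t+}$. Each $J^\pi$ has a c\`adl\`ag version and dominates $J$ at rational times. Hence $J_{t+}\le J_t^\pi$ for all $\pi\in\Bd$, and so $J_{t+}=J_t$ a.s. We may therefore take $J$ c\`adl\`ag. It is then a semimartingale, being the product of $e^{\alpha X^{p_0}}$ and a c\`adl\`ag submartingale.

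Consequently, $Y=\alpha^{-1}\log J$ is a bounded semimartingale with $Y_T=B$. We use the notation of \eqref{eq:key} for this $Y$, so that $R^\pi=e^{-\alpha X^\pi}J$.

\subsubsection*{Step 2: The error term is nondecreasing}

For $\pi\in\Bd$, the process $R^\pi$ is a submartingale, so $A+G^\pi$ is nondecreasing by (P3). If $\C$ is compact, take $\pi=\pi^*$, for which $G^\pi=0$. In general, let $\pi^m$ equal $\pi^*$ where $|\pi^*|\le m$, and $p_0$ elsewhere. Then
\[
0\le G^{\pi^m}\le\int_0^T\one_{\{|\pi^*_s|>m\}}\big(h_s(p_0)-f_s\big)\,ds\longrightarrow0\quad\text{a.s.}
\]
In both cases, $A$ is nondecreasing.

\subsubsection*{Step 3: The error term vanishes}

Let $\pi\in\Bd$. By \eqref{eq:key} and (P3), $R^\pi e^{-\alpha A}=J_0L^\pi e^{\alpha G^\pi}$ is a local submartingale. Since $A\ge0$, it is dominated by the integrable variable $C\sup_se^{-\alpha X^\pi_s}$. Hence $J_0\le\E[R^\pi_Te^{-\alpha A_T}]$. With $w=1-e^{-\alpha A_T}\in[0,1]$, this reads
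\[
\E[wR^\pi_T]\le\E[R^\pi_T]-J_0 .
\]
By definition, $J_0=\inf_{\pi\in\Bd}\E[R^\pi_T]$. Along a minimizing sequence, $\E[wR^\pi_T]$ therefore tends to $0$. For every $\lambda>0$, we deduce
\[
J_0\ \ge\ \inf_{\pi\in\Bd}\E\big[(1+\lambda w)\,e^{\alpha(B-X^\pi_T)}\big]\ \ge\ \exp\Big(\E^\theta\big[\alpha B+\log(1+\lambda w)\big]-cT\Big),
\]
where the second inequality is Lemma \ref{lem:est}(iii). Letting $\lambda\to\infty$ forces $w=0$ under $\Prob^\theta$, and hence under $\Prob$. Thus $A=0$, and $(Y,Z,U)$ satisfies \eqref{eq:bsde}.

\subsubsection*{Step 4: Square integrability}

The process $\bar Y=|Y|_\infty-Y$ is bounded and nonnegative, and
\[
d(\bar Y^2)=2\bar Yf\,ds-2\bar Y_-\,dM+d[M].
\]
By \eqref{eq:f}, $-\bar Yf\le C(1+|Z|)$. Stopping at $\tau_k=\inf\{s:\langle M\rangle_s\ge k\}\wedge T$ and taking expectations, we get
\[
\E\langle M\rangle_{\tau_k}\le C+C\,\E\int_0^{\tau_k}|Z_s|\,ds\le C'+\tfrac12\,\E\langle M\rangle_{\tau_k},
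\]
with $C'$ independent of $k$. Hence $\E\langle M\rangle_T\le2C'$, and Theorem \ref{th:exist} is proved. \qed

\section{Application to finance}

\subsection{The optimization problem}

The value function of an investor who holds wealth $x$ at time $t$ is
\[
V^B_t(x)=\esssup_{\pi\in\A_t}\E\Big[U_\alpha\Big(x+\int_t^T\pi_s\frac{dS_s}{S_{s-}}-B\Big)\Bigm|\F_t\Big].
\]

\subsection{Statement of the main result}

\begin{theorem}\label{th:main}
Let $(Y,Z,U)$ be the unique solution of \eqref{eq:bsde} with generator \eqref{eq:f}. For all $t\in[0,T]$ and $x\in\R$,
\[
V^B_t(x)=-\exp\big(-\alpha(x-Y_t)\big).
\]
There exists a predictable process $\pi^*$ such that
\[
\pi^*_s\in\argmin_{p\in\C}\Big(\frac\alpha2\Big|p\sigma_s-\Big(Z_s+\frac{\theta_s}\alpha\Big)\Big|^2+|U_s-p\beta_s|_\alpha\Big).
\]
For every such process, $\pi^*\one_{(t,T]}$ belongs to $\A_t$ and is optimal. The value is unchanged if only bounded strategies are allowed.
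\end{theorem}

\subsection{Proof of Theorem \ref{th:main}}

The formula for $V^B_t(x)$ is \eqref{eq:repr} multiplied by $-e^{-\alpha x}$. By \eqref{eq:h2}, the processes $\pi^*$ of the statement are those of Lemma \ref{lem:min}. Lemma \ref{lem:ver} shows that they are admissible and optimal. The last assertion holds because $e^{\alpha Y_t}=J_t$ by construction. \qed

\section{The non compact case}

Theorems \ref{th:uniq}--\ref{th:main} were proved for every closed set $\C$. It remains to compare conventions. In \cite{Mor}, the regularity of $(-\pi\sigma,-\pi\beta)$ in Definition \ref{def} is replaced by the condition $X^\pi\in\mathcal H^2$. Call the resulting admissible set $\A_t'$. It contains the bounded elements of $\A_t$, and we check that $\A'_t\subset\A_t$.

For $\pi\in\A_t'$, the $\mathcal H^2$ condition gives $\E\int_0^T\pi_s^2(\sigma_s^2+|\beta_s|^2_{L^2(n)})\,ds<\infty$. Let $\tau_k=\inf\{s:|X^\pi_s|>k\}\wedge T$, for $k\ge1$. On $[0,\tau_k]$, only the jump at $\tau_k$ can exceed $2k$ in size, so
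\[
\E\int_0^{\tau_k}\!\!\int e^{-\alpha\pi_s\beta_s}\one_{\{|\pi_s\beta_s|>2k\}}\,dn\,ds\le e^{\alpha k}\,\E\big[e^{-\alpha X^\pi_{\tau_k}}\big]<\infty .
\]
Now $g_\alpha(-y)\le C_k(y^2+e^{-\alpha y}\one_{\{|y|>2k\}})$, and a.s.\ $\tau_k=T$ for large $k$. Hence $(-\pi\sigma,-\pi\beta)$ is regular, and $\pi\in\A_t$.

By the last assertion of Theorem \ref{th:main}, the sets $\A_t'$ and $\A_t$ therefore give the same value function. This recovers the value formula of \cite[Section 5]{Mor}, at every time $t$. Since each bounded strategy takes its values in some $\C\cap[-m,m]$, the solutions $Y^m$ for these compact sets decrease to $Y$.

If $|\beta_s|_{L^2(n)}\le C|\sigma_s|$, for instance if $|\sigma|$ is bounded away from zero, then \eqref{eq:star} and Step 4 give $X^{\pi^*}\in\mathcal H^2$. In that case the optimal strategy also lies in $\A'_t$. Without such a condition, and for unbounded $\C$, we claim only that it lies in $\A_t$.

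\section{Conclusion}

Existence, uniqueness and optimality all come from the factorization \eqref{eq:key}. Jensen's inequality removes its error term, and Doob's inequality turns the local martingale attached to $\pi^*$ into a true one. The boundedness of $B$ and $\theta$ is used throughout, and we do not treat unbounded liabilities or other utility functions.

\end{document}
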